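\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{prob}[equation]{Problem}
\newcommand{\s}{\bullet}

\title{Minimum Percolating Sets for Three-Neighbour Bootstrap Percolation in Three-Dimensional Grids and Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$3$-neighbour bootstrap process}, a vertex of a graph becomes infected once three of its neighbours are infected, and a set \emph{percolates} if infecting it leads to the infection of the whole graph. We determine the minimum size of a percolating set in the $a\times b\times c$ grid for all $a,b,c\geq2$. Apart from the $2\times3\times3$ grid and the $2\times2\times c$ grids, it is always $\lceil (ab+ac+bc)/3\rceil$. This proves a conjecture of Dukes, Noel and Romer, who established the formula for sides at least $11$; Dolphin and Dukes had lowered this to $7$. We also find the exact minimum in every $3$-dimensional torus with sides at least $10$, which solves a problem of Dukes, Noel and Romer.
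\end{abstract}

\section{Introduction}

Let $G$ be a graph, let $r\geq1$ and let $A_0\subseteq V(G)$ be a set of initially \emph{infected} vertices, which we call \emph{seeds}. In the \emph{$r$-neighbour bootstrap process}, which goes back to Chalupa, Leath and Reich~\cite{CLR}, the infection grows according to the rule
\[A_t:=A_{t-1}\cup\{v\in V(G): |N_G(v)\cap A_{t-1}|\geq r\}.\]
The set $\bigcup_tA_t$ is the \emph{closure} of $A_0$, and $A_0$ \emph{percolates} if its closure is $V(G)$. Write $m(G;r)$ for the least size of a percolating set. Let $[i,j]:=\{i,\dots,j\}$ and $[n]:=[1,n]$. We identify a subset of $\mathbb{Z}^d$ with the subgraph of the lattice that it induces, and we abbreviate $m([a_1]\times\cdots\times[a_d];r)$ to $m(a_1,\dots,a_d;r)$.

For cubes, it is known that $m([n]^d;d)=n^{d-1}$; see~\cite{Pete,PS,Winkler}. For a general grid in three dimensions, the classical surface area argument gives
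\begin{equation}\label{eq:SA}
m(a,b,c;3)\geq\left\lceil\frac{\sigma(a,b,c)}{3}\right\rceil,\qquad\text{where }\sigma(a,b,c):=ab+ac+bc.
\end{equation}
Dukes, Noel and Romer~\cite[Theorem~1.6]{DNR} proved that equality holds when $a,b,c\geq11$, and conjectured~\cite[Conjecture~7.2]{DNR} that $a,b,c\geq3$ is enough. Dolphin and Dukes~\cite{DD} obtained equality for $a,b,c\geq7$, and also for $a,b,c\geq4$ when $3$ divides $\sigma(a,b,c)$. They predicted that, among grids with all sides at least $2$, equality can fail only for $(2,3,3)$ and $(2,2,c)$, and they stated the values in those cases. Our first result confirms both the conjecture and this prediction.

\begin{thm}\label{thm:main}
If $2\leq a\leq b\leq c$, then
\[m(a,b,c;3)=\begin{cases}
8&\text{if }(a,b,c)=(2,3,3),\\[2pt]
\left\lceil\frac{3c+1}{2}\right\rceil&\text{if }a=b=2\text{ and }c\geq4,\\[2pt]
\left\lceil\frac{ab+ac+bc}{3}\right\rceil&\text{otherwise.}
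\end{cases}\]
In particular, \eqref{eq:SA} is tight whenever $a,b,c\geq3$.
\end{thm}

Grids with a side of length one are $2$-dimensional and behave differently. They are studied in~\cite{BBLN,DNR} and in recent work of Bushaw and Clifton (see~\cite[Section~5]{DD}).

For $a,b,c\geq3$, the \emph{torus} $T(a,b,c)$ is the Cartesian product of cycles of lengths $a$, $b$ and $c$. As noted in~\cite[Section~7]{DNR}, results of Morrison and Noel~\cite[(1.5)]{MN} and of Hambardzumyan, Hatami and Qian~\cite[Theorem~8]{HHQ} imply that
\begin{equation}\label{eq:torusLower}
m(T(a,b,c);3)\geq\left\lceil\frac{\sigma(a-1,b-1,c-1)}{3}\right\rceil+1.
\end{equation}
Dukes, Noel and Romer showed that this is off by at most one when $a,b,c\geq12$, and asked for the exact value for large tori. We use Theorem~\ref{thm:main} to find it.

\begin{thm}\label{thm:torus}
If $a,b,c\geq10$, then
\[m(T(a,b,c);3)=\left\lceil\frac{(a-1)(b-1)+(a-1)(c-1)+(b-1)(c-1)}{3}\right\rceil+1.\]
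\end{thm}

Let us explain what is new in the proof of Theorem~\ref{thm:main} and what is borrowed. In~\cite{DD,DNR}, grids with $3\nmid\sigma$ are reduced recursively to small examples found by computer, and the recursion needs all sides to be fairly long. We instead grow a percolating set directly on three faces of the grid, which handles thin and thick grids at once. The growth step is taken from the construction for rectangles in~\cite[Lemma~4.2]{DNR}; our observation is that it can be applied around a corner of the grid, in all three directions in turn.

When $3\mid\sigma$, we quote the cases settled in~\cite{DD,DNR} and construct the remaining ones, which have a side of length $2$ or $3$, with a variant of the folding method of~\cite{DNR}. Three one-parameter families of these, with sides $(2,5,c)$, $(2,6,c)$ and $(2,8,c)$, already appear in~\cite{DD}, where it is remarked that some of them generalize. That paper also reports significant progress by Allikvere on grids with $3\mid\sigma$ and a side of length $2$ or $3$. We have not seen Allikvere's work, and Section~\ref{sec:thin} may overlap with it.

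Section~\ref{sec:prelims} contains the quoted results and the growth step. We treat the case $3\nmid\sigma$ in Section~\ref{sec:faces} and finish the proof of Theorem~\ref{thm:main} in Section~\ref{sec:thin}. Theorem~\ref{thm:torus} is proved in Section~\ref{sec:torus}, and Section~\ref{sec:concl} records what remains open.

\section{Preliminaries}\label{sec:prelims}

We use the terminology of~\cite{DNR}. A triple $(a,b,c)$ is \emph{class $\ell$} if $\sigma(a,b,c)\equiv\ell\bmod3$, \emph{optimal} if \eqref{eq:SA} is tight, and \emph{perfect} if it is optimal and class $0$. Up to order, the residues modulo $3$ of a class $0$ triple are $(0,0,*)$, $(1,1,1)$ or $(2,2,2)$. Those of a class $1$ triple are $(0,1,1)$ or $(0,2,2)$, and those of a class $2$ triple are $(1,2,*)$.

\begin{prop}[{\cite[Proposition~2.2]{DNR}}]\label{prop:SA}
If $A_0$ percolates under the $3$-neighbour process in $[a]\times[b]\times[c]$ and spans $e(A_0)$ edges, then $3|A_0|\geq\sigma(a,b,c)+e(A_0)$.
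\end{prop}

\begin{thm}[\cite{DD,DNR}]\label{thm:known}
A class $0$ triple is perfect if it has one of the following forms:
\begin{enumerate}[\upshape(i)]
\item $(a,b,c)$ with $a,b,c\geq4$;
\item $(3,b,c)$ with $b,c\geq3$, where either $b=3$ or $b$ and $c$ are both odd;
\item $(2,b,c)$ with $b,c\geq3$ of different parities.
\end{enumerate}
\end{thm}

Part (i) combines~\cite[Theorem~6.3]{DNR} with~\cite[Section~3]{DD}. Parts (ii) and (iii) are proved in~\cite[Section~5]{DNR}.

We will often use the following standard fact about the $2$-neighbour process in the plane. If two infected rectangles are at graph distance at most $2$, then the smallest rectangle containing both becomes infected, with no help from outside it. This is relevant because, once a rectangle in one level of a $3$-dimensional grid is infected, each vertex of the corresponding rectangle in an adjacent level needs only two infected neighbours within its own level.

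Now we describe the growth step. Fix a proper colouring of $\mathbb{Z}^d$ in black and white. Let $u$ be a unit vector parallel to an axis, let $P$ be a path with $n\geq2$ vertices in a hyperplane orthogonal to $u$, and put $P_i:=P+iu$. The \emph{strip on $P$} in direction $u$ is $P_1\cup P_2\cup P_3$. Its \emph{seeds} are the black vertices of $P_2\cup P_3$ and the black ends of $P_1$; see Figure~\ref{fig:strip}. In all figures, $\s$ denotes a seed and a number is the time at which a vertex is infected.

\begin{figure}[htbp]
\[
\begin{array}{c|cccccc}
P&\circ&\times&\times&\times&\times&\times\\
P_1&\s&1&2&3&4&5\\
P_2&1&\s&1&\s&1&\s\\
P_3&\s&1&\s&1&\s&\circ
\end{array}
\qquad\qquad
\begin{array}{c|ccccc}
P&\circ&\times&\times&\times&\circ\\
P_1&\s&1&2&1&\s\\
P_2&1&\s&1&\s&1\\
P_3&\s&1&\s&1&\s
\end{array}
\]
\caption{Strips on paths with one and two white ends. The vertices $\times$ are already infected, and $\circ$ denotes a white end of $P$ or $P_3$.}
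\label{fig:strip}
\end{figure}

\begin{lem}\label{lem:strip}
Suppose that $P$ has $k\geq1$ white ends and that all other vertices of $P$ are infected. Then the strip on $P$ has $n+k$ seeds, and each white end of $P$ is adjacent to one of them. Every vertex of the strip becomes infected, except possibly for the white ends of $P_3$, each of which is adjacent to two seeds.
\end{lem}

\begin{proof}
An end of $P_1$ is black exactly when the corresponding ends of $P$ and $P_2$ are white, which gives the first assertion. Each white vertex of $P_2\cup P_3$ is adjacent to three seeds, unless it is an end of $P_3$, in which case it is adjacent to two. Thus $P_2$ becomes infected. Every vertex of $P_1$ which is not a seed now has infected neighbours in both $P$ and $P_2$. As $P_1$ contains a seed, the infection spreads along all of $P_1$.
\end{proof}

If $n$ is even, then $P$ and $P_3$ each have exactly one white end. We can then \emph{stack} any number of strips, each built on the last path of the one before, at a cost of $n+1$ seeds per strip. Each strip infects the vertex left behind by its predecessor, so only the white end of the very last path is missed. This gives the following form of~\cite[Lemma~4.2]{DNR}.

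\begin{lem}\label{lem:rectangle}
Let $Q$ be a properly coloured $h\times w$ rectangle, where $h$ and $w$ are even and one of them is $2\bmod3$. There is a set of $(hw+h+w-2)/3$ black vertices, including all black vertices on the boundary of $Q$, whose closure contains all of $Q$ except for its two white corners.
\end{lem}

\begin{proof}
Say that $h\equiv2\bmod3$. Take the $w$ black vertices of the first two rows, which infect these rows apart from one white end of each, and stack $(h-2)/3$ strips on the second row.
\end{proof}

\section{Growing a Percolating Set on Three Faces}\label{sec:faces}

In this section, all triples are class $1$ or $2$ and have at most one entry equal to $1$. Colour $(x,y,z)$ black if $x+y+z$ is odd and white otherwise, and let
\[S=S(a,b,c):=\{(x,y,z)\in[a]\times[b]\times[c]:\min\{x,y,z\}=1\}.\]
The \emph{tips} of $S$ are $(1,b,c)$, $(a,1,c)$ and $(a,b,1)$. Each has exactly two neighbours in $S$. Call $(a,b,c)$ \emph{mixed} if its entries do not all have the same parity. A mixed triple has two white tips, and any other triple has none.

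Say that $(a,b,c)$ is \emph{good} if there is a set $A_0\subseteq S$ whose closure in $S$ contains every vertex other than the white tips, and
\[|A_0|=\begin{cases}\lfloor\sigma(a,b,c)/3\rfloor&\text{if $(a,b,c)$ is mixed},\\ \lfloor\sigma(a,b,c)/3\rfloor+1&\text{otherwise.}\end{cases}\]
This property does not depend on the order of the entries.

\begin{lem}\label{lem:goodOptimal}
If $a,b,c\geq2$ and $(a,b,c)$ is good, then it is optimal.
\end{lem}

\begin{proof}
Every vertex of the grid outside $S$ has three \emph{lower} neighbours, obtained by decreasing one coordinate. If the triple is not mixed, then $A_0$ infects $S$, and hence the whole grid by induction on $x+y+z$.

If it is mixed, add the seed $(a,b,c)$, and let $L$ be the union of the three axis-parallel lines through this vertex. The tips lie in $L$, and a vertex outside $L$ has no lower neighbour in $L$. So the same induction infects everything outside $L$. Each vertex of $L$ other than $(a,b,c)$ has two neighbours outside $L$, and therefore the infection spreads from $(a,b,c)$ along all three lines.

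In both cases we used $\lfloor\sigma/3\rfloor+1=\lceil\sigma/3\rceil$ seeds.
\end{proof}

\begin{lem}\label{lem:add3}
Adding $3$ to any entry of a good mixed triple gives a good triple.
\end{lem}

\begin{proof}
By symmetry, it is enough to pass from $(a,b,c)$ to $(a+3,b,c)$, which increases $\lfloor\sigma/3\rfloor$ by $b+c$. The vertices $(a,y,z)$ of the grid with $y=1$ or $z=1$ form a path $P$ with $b+c-1$ vertices. Its ends are the tips $(a,1,c)$ and $(a,b,1)$, and it avoids the third tip. The set $S(a+3,b,c)$ is the union of $S(a,b,c)$ and the strip on $P$ in direction $(1,0,0)$, and its tips are $(1,b,c)$ and the ends of $P_3$.

If $b\not\equiv c\bmod2$, then $P$ has one white end, the strip has $b+c$ seeds, and the new triple is mixed. Otherwise $b\equiv c\not\equiv a\bmod2$. Then $P$ has two white ends, the strip has $b+c+1$ seeds, and the new triple is not mixed. In each case, adding the seeds of the strip to $A_0$ gives a set of the required size. A white end of $P$ has two infected neighbours in $S(a,b,c)$ and gains a third in $P_1$. By Lemma~\ref{lem:strip}, the closure is as required.
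\end{proof}

\begin{lem}\label{lem:reach}
If $(a,b,c)$ is good and $b\equiv c\not\equiv a\bmod2$, then $(a+3i,b+3j,c+3k)$ is good for all $i,j,k\geq0$ with $j+k\geq1$.
\end{lem}

\begin{proof}
If $j+k=1$, first apply Lemma~\ref{lem:add3} to the second or third entry. These two entries now differ in parity, so we may apply the lemma $i$ times to the first entry.

For $j+k\geq2$, we use induction on $i+j+k$. Choose two entries of $(a+3i,b+3j,c+3k)$ with the same parity. At least one of them exceeds the corresponding entry of $(a,b,c)$. Indeed, for the last two entries this holds because $j+k>0$, and for any other pair it holds because the original entries differ in parity. Subtracting $3$ from that entry gives a mixed triple, which is good by induction. Now apply Lemma~\ref{lem:add3}.
\end{proof}

\begin{lem}\label{lem:base}
The triples $(4,1,3)$, $(3,2,2)$ and $(1,2,n)$, for $n\geq2$, are good.
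\end{lem}

\begin{proof}
These triples are mixed. Let $A_0$ consist of all black vertices of $S$. Its size is $6$, $5$ and $n$, respectively, while $\sigma$ is $19$, $16$ and $3n+2$. In each case, the only vertices with fewer than three neighbours in $S$ are the tips and possibly $(1,1,1)$, which is black. So every white vertex other than a tip is infected in one step.
\end{proof}

\begin{prop}\label{prop:nonzero}
If $a,b,c\geq2$, at most one of them equals $2$, and $(a,b,c)$ is class $1$ or $2$, then $(a,b,c)$ is optimal.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:goodOptimal}, it suffices to show that the triple is good. If it is class $1$, order it so that its residues modulo $3$ are $(1,1,0)$ or $(0,2,2)$. Apply Lemma~\ref{lem:reach} to $(4,1,3)$ or $(3,2,2)$, respectively. The condition $j+k\geq1$ holds because $b\geq4$ in the first case and $(b,c)\neq(2,2)$ in the second.

If it is class $2$, order it so that $a\equiv2$ and $b\equiv1\bmod3$. Then $b\geq4$. If $c$ is odd, apply Lemma~\ref{lem:reach} to $(2,1,c)$. If $c$ is even and $c\geq6$, apply it to $(2,1,c-3)$. If $c\in\{2,4\}$ and $a\geq5$, apply it to $(1,2,c)$ to see that $(b,a,c)$ is good. This leaves $(2,b,4)$, which is obtained from $(2,b,1)$ by Lemma~\ref{lem:add3}.
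\end{proof}

\section{Grids with Two or Three Levels}\label{sec:thin}

We now view $[a]\times[b]\times[c]$, for $a\in\{2,3\}$, as $a$ copies of $R:=[b]\times[c]$, called \emph{levels}. The point $(y,z)$ lies in row $y$ and column $z$, with rows numbered from the top. Most of the work takes place in level $2$. A seed at $(y,z)$ in another level is recorded as a \emph{mark} on $(y,z)$, and each mark counts as one infected neighbour.

It is convenient to build configurations in $R^+:=[0,b+1]\times[0,c+1]$. To \emph{fold} a configuration of seeds in $R^+$ and marks in $R$, delete each seed outside $R$ and put a mark on its neighbour in $R$. A seed at a corner of $R^+$ has no such neighbour and simply disappears.

\begin{lem}\label{lem:fold}
Every vertex of $R$ which is infected by a configuration in $R^+$ is also infected by the folded configuration in $R$.
\end{lem}

\begin{proof}
A vertex of $R^+\setminus R$ has at most three neighbours in $R^+$ and no marks. Unless it is a seed, it can be infected only after all of its neighbours, so it never helps to infect another vertex. The help given by the seeds outside $R$ is replaced by the new marks.
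\end{proof}

\begin{prop}\label{prop:3even}
If $b,c\geq4$ are even and $3\mid bc$, then $(3,b,c)$ is perfect.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:rectangle} to $R^+$, with $(y,z)$ black when $y+z$ is even. This uses $(bc+3b+3c)/3+2$ seeds. Folding discards $(0,0)$ and $(b+1,c+1)$, which leaves the right number. Place the marks coming from row $0$ and column $0$ in level $3$, and the others in level $1$. Level $2$ becomes infected by Lemma~\ref{lem:fold}. The seeds in level $3$ are $(1,z)$ for even $z$ and $(y,1)$ for even $y$, and they percolate in $R$ under the $2$-neighbour process. Level $1$ is the same up to a half-turn.
\end{proof}

When $b+c$ is odd, we let the infection pass back and forth between the levels.

\begin{prop}\label{prop:3mixed}
If $b\geq5$ is odd, $c\geq4$ is even and $3\mid bc$, then $(3,b,c)$ is perfect.
\end{prop}

\begin{proof}
Write $(y,z)_x$ for the copy of $(y,z)$ in level $x$, and let $(y,z)$ be black when $y+z$ is odd. Lemma~\ref{lem:rectangle} applies to the $(b-1)\times(c+2)$ rectangle $[3,b+1]\times[0,c+1]$ and gives $(bc+3b)/3-1$ seeds. Fold them, discarding $(b+1,c+1)$. Place the marks coming from column $0$ in level $3$ and the others in level $1$. These marks are thus
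\[(y,1)_3\ \text{for odd }y\geq3,\qquad (b,z)_1\ \text{for odd }z,\qquad (y,c)_1\ \text{for even }y\geq4.\]
Now add the following $c+2$ seeds:
\[(1,2)_1,\quad(2,3)_1,\qquad(1,z)_2\ \text{for even }z\geq4,\qquad(1,z)_3\ \text{for odd }z,\quad(2,c)_3.\]
The total is $(bc+3b+3c)/3$; see Figure~\ref{fig:356}. The infection proceeds as follows.
\begin{enumerate}[(1)]
\item Rows $3,\dots,b$ of level $2$ become infected by Lemma~\ref{lem:fold}. The $2$-neighbour process then infects rows $4,\dots,b$ of level $1$.
\item Next, $(3,3)_1$ and then $(3,2)_1$ are infected. Hence so is $(2,2)_1$, by $(1,2)_1$, $(2,3)_1$ and $(3,2)_1$.
\item For odd $z\geq5$, the vertex $(1,z)_2$ is adjacent to three seeds. Starting from the seed $(2,c)_3$, the vertices $(2,c)_2,(2,c-1)_2,\dots,(2,4)_2$ are infected in turn, since each has infected neighbours in rows $1$ and $3$.
\item The vertices $(2,3)_2$, $(1,3)_2$, $(2,2)_2$ and $(1,2)_2$ are infected in this order. Each has two infected neighbours in level $2$, and the third is $(2,3)_1$, $(1,3)_3$, $(2,2)_1$ and $(1,2)_1$, respectively.
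\item In level $3$, the vertices $(1,z)_3$ for even $z<c$ are infected, and then $(2,c-1)_3,\dots,(2,2)_3$. Hence so is $(2,1)_3$, by $(1,1)_3$, $(3,1)_3$ and $(2,2)_3$.
\item Finally, $(2,1)_2$ and then $(1,1)_2$ are infected, which completes level $2$.
\end{enumerate}
The seeds in each of levels $1$ and $3$ percolate in $R$ under the $2$-neighbour process, so the whole grid becomes infected.
\end{proof}

\begin{figure}[htbp]
\[
\begin{array}{|c|c|c|c|c|c|}\hline
&\s&&\phantom{\s}&&\\\hline
&&\s&&&\\\hline
&&&&&\\\hline
&&&&&\s\\\hline
\s&&\s&&\s&\\\hline
\end{array}\qquad
\begin{array}{|c|c|c|c|c|c|}\hline
&&&\s&\phantom{\s}&\s\\\hline
&&&&&\\\hline
&\s&&\s&&\s\\\hline
\s&&\s&&&\\\hline
&&&\s&&\s\\\hline
\end{array}\qquad
\begin{array}{|c|c|c|c|c|c|}\hline
\s&\phantom{\s}&\s&\phantom{\s}&\s&\\\hline
&&&&&\s\\\hline
\s&&&&&\\\hline
&&&&&\\\hline
\s&&&&&\\\hline
\end{array}
\]
\caption{Levels $1$, $2$ and $3$ of the construction for $(3,5,6)$.}
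\label{fig:356}
\end{figure}

For $a=2$, it is enough to find seeds and marks in $R$, numbering $(bc+2b+2c)/3$ in total, which infect $R$, where the marks lie on distinct vertices and percolate in $R$ under the $2$-neighbour process. The next two proofs start from the small configurations in Figure~\ref{fig:start}.

\begin{figure}[htbp]
\[
\text{(a)}\quad
\begin{array}{c|cccc}
&0&1&2&3\\\hline
2&&\s&&\\
3&\s&1&\s&\circ\\
4&&2&1&\s\\
5&\s&1&\s&1\\
6&&\s&1&\s
\end{array}
\qquad\qquad
\text{(b)}\quad
\begin{array}{c|cccccc}
&0&1&2&3&4&5\\\hline
2&&\s&&&&\\
3&&1&\s&1^*&\s&\circ\\
4&&\s&1&2&1&\s\\
5&\s&1&\s&3&\s&\circ
\end{array}
\]
\[
\text{(c)}\quad
\begin{array}{c|ccc}
&1&2&3\\\hline
1&\s&1^*&\s\\
2&1^*&2&3\\
3&\s&1&\s\\
4&\circ&\s&\circ
\end{array}
\qquad\qquad\qquad
\text{(d)}\quad
\begin{array}{c|ccccc}
&1&2&3&4&5\\\hline
1&\s&1^*&\s&1&\s\\
2&1^*&2&1&\s&1\\
3&\s&3&\s&1&\s\\
4&5&4&3&2&1^*\\
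5&\s&1&\s&1&\s\\
6&\circ&\s&1&\s&\circ
\end{array}
\]
\caption{Starting configurations, with row and column numbers. An asterisk denotes a mark. Each vertex $\circ$ is adjacent to two seeds and is not yet infected.}
\label{fig:start}
\end{figure}

\begin{prop}\label{prop:2even}
If $b,c\geq6$ and $b\equiv c\equiv0$ or $2\bmod6$, then $(2,b,c)$ is perfect.
\end{prop}

\begin{proof}
Let $(y,z)$ be black when $y+z$ is odd. Start with Figure~\ref{fig:start}(a) if $b\equiv0\bmod6$ and with Figure~\ref{fig:start}(b) otherwise. Let $h$ be its last row, $k$ its last column and $t$ its total number of seeds and marks, so that $(h,k,t)$ is $(6,3,8)$ or $(5,5,9)$. We extend it in three stages.

First, stack $(b-h)/3$ strips downwards on $\{h\}\times[0,k]$. The white end of the last path is $(b,0)$, so all of $[3,b]\times[k]$ is now infected except for $(3,k)$. Second, stack $(c-k)/3\geq1$ strips to the right on $[3,b]\times\{k\}$, whose white end is $(3,k)$. The white end of the last path is $(b,c)$, and we put a mark on it. Now $[3,b]\times[c]$ is infected. Third, build one strip upwards on $\{3\}\times[c]$. Its seed $(2,1)$ is already present, so it costs $c$ new seeds, and it misses only $(0,c)\notin R$.

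Thus $R$ becomes infected, and the number of seeds and marks is
\[t+\frac{(b-h)(k+2)}{3}+\frac{(c-k)(b-1)}{3}+1+c=\frac{bc+2b+2c}{3}.\]
After folding, the marks are $(1,z)$ for odd $z$, one vertex in column $1$ or $3$ of each of the rows $3,5,\dots,b-1$, and $(b,c)$. Under the $2$-neighbour process, the marks other than $(b,c)$ infect $[b-1]\times[c-1]$, and then $(b,c)$ completes $R$.
\end{proof}

\begin{prop}\label{prop:2odd}
If $b\equiv c\equiv3$ or $5\bmod6$ and $(b,c)\neq(3,3)$, then $(2,b,c)$ is perfect.
\end{prop}

\begin{proof}
Assume that $b\geq c$, and let $(y,z)$ be black when $y+z$ is even. Start with Figure~\ref{fig:start}(c) if $b\equiv3\bmod6$ and with Figure~\ref{fig:start}(d) otherwise. In the notation of the previous proof, $(h,k,t)$ is $(4,3,7)$ or $(6,5,15)$.

Stack $(c-k)/3$ strips to the right on $[h]\times\{k\}$. All of $[h]\times[c]$ is then infected except for the white corners $(h,1)$ and $(h,c)$, which have two infected neighbours each. Add the seed $(h,c+1)$, which infects $(h,c)$. Then stack $(b+1-h)/3$ strips downwards on $\{h\}\times[c+1]$. This infects all of $R$, since the only vertex missed is $(b+1,1)$. Folding discards the seed $(b+1,c+1)$, so the number of seeds and marks is
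\[t+\frac{(c-k)(h+1)}{3}+1+\frac{(b+1-h)(c+2)}{3}-1=\frac{bc+2b+2c}{3}.\]

The marks are $(1,2)$, $(2,1)$, the vertices $(b,z)$ for even $z$, the vertices $(y,c)$ for even $y\in[h,b-1]$ and, if $h=6$, the vertex $(4,5)$. In particular, $(b-1,c)$ is always marked; when $b=5$, this is because $c=5$. Under the $2$-neighbour process, the marks in the last two rows infect $[b-1,b]\times[2,c]$, and those in rows $b-3,b-5,\dots,4$ extend this to $[4,b]\times[2,c]$. The marks $(1,2)$ and $(2,1)$ infect $[2]\times[2]$. These two rectangles are at distance $2$, so all of $R$ is infected.
\end{proof}

The exceptional values are stated in~\cite[Section~5]{DD}, and the fact that $(2,3,3)$ is not perfect was found by computer in~\cite{DNR}. We include short proofs.

\begin{prop}\label{prop:exceptions}
We have $m(2,3,3;3)=8$, $m(2,2,3;3)=6$ and $m(2,2,c;3)=\lceil(3c+1)/2\rceil$ for $c=2$ and all $c\geq4$.
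\end{prop}

\begin{proof}
Call a non-empty set \emph{blocking} if each of its vertices has at most two neighbours outside it. A percolating set meets every blocking set.

Suppose that seven seeds percolate in $[2]\times[3]\times[3]$. They are independent by Proposition~\ref{prop:SA}. The two vertices over a corner of $[3]^2$ form a blocking set, so exactly one is a seed. Consider a side of $[3]^2$ and the two non-seeds over its ends. If these were in different levels, then both vertices over the midpoint would be adjacent to seeds, and the four non-seeds over this side would form a blocking set. So they are in the same level. Together with the vertex between them they form a blocking set, so that vertex is a seed. The four corners and four sides give eight seeds, a contradiction. Eight seeds do suffice: take the corners and centre of one level and a diagonal of the other.

View $[2]\times[2]\times[c]$ as a sequence of $c$ four-cycles, each labelled $0,1,2,3$. Every cycle in this graph is blocking, as is every edge of the first or last four-cycle. So the first and last four-cycles contain at least two seeds each. Any two consecutive four-cycles contain at least three, because a cube with two vertices deleted has six vertices and at least six edges. Summing gives the lower bound $\lceil(3c+1)/2\rceil$. For $c=3$, the bound \eqref{eq:SA} gives $6$.

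For the upper bound, in the $i$th four-cycle take $\{1,3\}$ if $i$ is odd, $\{2\}$ if $i\equiv2\bmod4$ and $\{0\}$ if $i\equiv0\bmod4$. If $c$ is even, use $\{0,2\}$ in the last four-cycle instead, and if $c=3$, do so in the second. This modified four-cycle, and each one with $i$ odd and $1<i<c$, is infected in one step. Each other four-cycle with $i$ even has its vertices $1$ and $3$ infected in one step. It is next to a fully infected four-cycle, so it fills. The remaining end four-cycles then fill as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:exceptions}, we may assume that $b\geq3$ and $(a,b,c)\neq(2,3,3)$. By Proposition~\ref{prop:nonzero} and Theorem~\ref{thm:known}(i), we may also assume that the triple is class $0$ and $a\leq3$. If $a=3$, then $3\mid bc$, and Theorem~\ref{thm:known}(ii) and Propositions~\ref{prop:3even} and~\ref{prop:3mixed} cover all cases, after exchanging $b$ and $c$ if necessary. If $a=2$, then $b\equiv c\equiv0$ or $2\bmod3$, and we are done by Theorem~\ref{thm:known}(iii) and Propositions~\ref{prop:2even} and~\ref{prop:2odd}.
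\end{proof}

\section{Three Neighbours in the Torus}\label{sec:torus}

The construction in~\cite[Section~7]{DNR} first infects an $(a-1)\times(b-1)\times(c-1)$ grid and then spends two further seeds on the rest of the torus. We save a seed by leaving the grid unfinished and placing the two further seeds so that they also complete it. The four blocks below are arranged as in the recursion of~\cite[Corollary~6.2]{DNR}.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $(p,q,r):=(a-1,b-1,c-1)$, so that $p,q,r\geq9$, and take the vertex set of the torus to be $[0,p]\times[0,q]\times[0,r]$. By \eqref{eq:torusLower}, it suffices to find a percolating set of size $\lceil\sigma(p,q,r)/3\rceil+1$. Choose $t\in\{3,6\}$ so that $n:=(q-3)+(r-t)-1$ is even, and define
\begin{align*}
B_1&:=[4,p]\times[3]\times[t],& B_2&:=[3]\times[4,q]\times[t],\\
B_3&:=[3]\times[3]\times[t+1,r],& B_4&:=[4,p-3]\times[4,q]\times[t+1,r].
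\end{align*}
Place a minimum percolating set in each block. All sides are at least $3$, so by Theorem~\ref{thm:main} the first three blocks are perfect and the fourth is optimal. Since
\begin{align*}
\sigma(p,q,r)={}&\sigma(p-3,3,t)+\sigma(3,q-3,t)+\sigma(3,3,r-t)\\
&+\sigma(p-6,q-3,r-t)+3(n+1),
\end{align*}
we have used $\lceil\sigma(p,q,r)/3\rceil-n-1$ seeds.

Let $\Gamma$ be the path in the $(y,z)$-plane which runs straight from $u:=(4,r)$ to $(4,t+1)$ and then straight to $v:=(q,t+1)$. It has $n$ vertices. As $n$ is even, $(p-1,u)$ and $(p,v)$ lie in the same colour class of the ladder $\{p-1,p\}\times\Gamma$. Take the $n$ vertices of the other class as seeds. They infect the ladder apart from $(p-1,u)$ and $(p,v)$, each of which is adjacent to two of them. Finally, add the seeds
\[s:=(p-2,4,0)\qquad\text{and}\qquad s':=(0,0,1).\]
The total is as required. We verify percolation in five steps.

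\emph{Step 1.} The slab $[p-3]\times[q]\times[r]$ is cut into eight boxes by the planes $x=3.5$, $y=3.5$ and $z=t+0.5$. Four of these lie in $B_1,\dots,B_4$ and become infected. Each of the others borders infected boxes across three mutually perpendicular faces, and so it fills, starting from the corner where these faces meet. Thus the slab is infected.

\emph{Step 2.} Starting from $s$, the infection spreads along $(p-2,4,z)$ for $z=1,\dots,t$, since each of these vertices has a neighbour in the slab and a neighbour in $B_1$. It continues along $\{p-2\}\times(\Gamma-u)$, where each vertex has infected neighbours in the slab and in the ladder. The sets $[3]\times[t]$ and $\Gamma-u$ infect $[q]\times[r-1]$ under the $2$-neighbour process, so $\{p-2\}\times[q]\times[r-1]$ becomes infected.

\emph{Step 3.} Each vertex of $[p-3]\times[q]\times\{0\}$ has two neighbours in the slab, and one of these vertices is adjacent to $s$. So they all become infected. The infection then spreads from $s$ to every $(p-2,y,0)$ with $y\in[q]$, with the help of $(p-3,y,0)$ and $(p-2,y,1)$. Now $(p-2,y,r)$ has the infected neighbours $(p-2,y,0)$, $(p-2,y,r-1)$ and $(p-3,y,r)$. This completes $\{p-2\}\times[q]\times[r]$.

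\emph{Step 4.} The vertex $(p-1,u)$ now has a third infected neighbour. Using $B_1$ and the ladder, the $2$-neighbour process infects $\{p-1\}\times[q]\times[r]$ and then $\{p\}\times[q-1]\times[r]$.

\emph{Step 5.} Every vertex of $[p-1]\times\{0\}\times[r]$ and of $\{0\}\times[q-1]\times[r]$ now has two infected neighbours in $[p]\times[q]\times[r]$. Both rectangles contain a neighbour of $s'$, so both become infected. With their help, the infection spreads from $s'$ to $(0,0,z)$ for all $z\in[r]$. For each such $z$, the vertex $(0,q,z)$ is then infected by $(0,0,z)$, $(0,q-1,z)$ and $(1,q,z)$. Next, $(p,q,z)$ is infected by $(0,q,z)$, $(p-1,q,z)$ and $(p,q-1,z)$, and then $(p,0,z)$ follows.

All vertices with $z\neq0$ are now infected. Each vertex of the plane $z=0$ has two neighbours among them, and this plane is connected and contains $s$. So it too becomes infected.
\end{proof}

\section{Conclusion}\label{sec:concl}

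Theorem~\ref{thm:main} settles the problem for all $3$-dimensional grids with sides at least $2$. We have not been able to prove or disprove its analogue in higher dimensions, even for $d=4$.

\begin{conj}[Dukes, Noel and Romer~{\cite[Conjecture~7.1]{DNR}}]
Let $d\geq4$. If $a_1,\dots,a_d$ are all sufficiently large in terms of $d$, then
\[m(a_1,\dots,a_d;d)=\left\lceil\frac1d\sum_{j=1}^d\prod_{i\neq j}a_i\right\rceil.\]
\end{conj}

The argument of Section~\ref{sec:faces} relies on the fact that $S$ is extended along a path, so that only the two ends of the path need special care. For $d\geq4$, the corresponding cross-section has a boundary of unbounded size.

We made no attempt to optimize the constant $10$ in Theorem~\ref{thm:torus}, and it would be interesting to have a complete answer for tori as well.

\begin{prob}
For which $a,b,c\geq3$ does equality hold in \eqref{eq:torusLower}?
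\end{prob}

\end{document}
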